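# A short proof of Mosco convergence for gradient forms with non-convex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothaus and Wittmann proved Mosco convergence of gradient forms whose reference measures are weakly convergent Gaussians perturbed by potentials of bounded variation. They deduced a scaling limit for skew interacting Brownian motions. We give short proofs of both results. All the Gaussians are built from one sequence of normal variables, and the limiting gradient is identified by conditioning on finitely many of them. The argument allows bounded measurable potentials, and gives convergence of the processes in the norm topology of $L^2$.

## 1. Results

Let $D\subset\mathbb R^d$ be bounded and open, and let $H=L^2(D)$, with norm $|\cdot|$. Definitions indexed by $N$ also apply to the limiting objects, which carry no index. We make two assumptions.

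* **(G)** The measures $\mu_N,\mu$ are centred Gaussian on $H$, $\mu_N\Rightarrow\mu$, and $\mu$ has full support.
* **(P)** The functions $g_N,g:\mathbb R\to\mathbb R$ are Borel and uniformly bounded, and $g_N\to g$ Lebesgue-almost everywhere.

### 1.1 Convergence of forms

Define probability measures
$$
\nu_N=\varrho_N\mu_N,\qquad \varrho_N(h)=Z_N^{-1}\exp\Big(-\int_D g_N(h(z))\,dz\Big).
$$
Let $p_N$ be the orthogonal projection onto the subspace $H_N=\operatorname{supp}\mu_N$, which may have any dimension. Let $\mathcal C$ be the space of functions $F(h)=\phi(\langle h,h_1\rangle,\dots,\langle h,h_k\rangle)$ with $\phi\in C_b^\infty(\mathbb R^k)$ and $h_j\in H$.

Let $\mathcal E_N$ be the closure in $L^2(\nu_N)$ of
$$
\mathcal E_N(F)=\int|p_N\nabla F|^2\,d\nu_N,\qquad F\in\mathcal C,
$$
extended by $+\infty$ outside its domain. The closure exists because the Gaussian gradient is closable and $\varrho_N$ lies between two positive constants.

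Following Kuwae and Shioya [KS], $u_N\in L^2(\nu_N)$ converges *strongly* to $u\in L^2(\nu)$ if there are $F_k\in\mathcal C$ with
$$
F_k\to u\ \text{ in }L^2(\nu),\qquad \lim_k\limsup_N\|u_N-F_k\|_{L^2(\nu_N)}=0 .
$$
It converges *weakly* if $\int u_Nv_N\,d\nu_N\to\int uv\,d\nu$ whenever $v_N\to v$ strongly.

**Theorem A.** *Under (G) and (P), $\nu_N\Rightarrow\nu$ and $\mathcal E_N\to\mathcal E$ in the sense of Mosco–Kuwae–Shioya. That is:*

* **(M1)** *If $u_N\to u$ weakly, then $\mathcal E(u)\le\liminf_N\mathcal E_N(u_N)$.*
* **(M2)** *For every $u\in L^2(\nu)$ there are $u_N\to u$ strongly with $\limsup_N\mathcal E_N(u_N)\le\mathcal E(u)$.*

### 1.2 The scaling limit

For large $N$, let $D_N$ be increasing open subsets of $D$ whose union has full measure, with $\operatorname{dist}(D_N,\mathbb R^d\setminus D)\ge\sqrt d/N$. Put $G_N=ND_N\cap\mathbb Z^d$.

A *kernel* is a measurable function $\Xi:\mathbb R^d\to[0,1]$ that vanishes outside $[-1,1]^d$ and satisfies $\sum_{j\in\mathbb Z^d}\Xi(\cdot-j)=1$. In particular $\int\Xi=1$. Its *height map* is
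$$
\Lambda_N:\mathbb R^{G_N}\to H,\qquad \Lambda_Nx=N^{d/2-1}\sum_{j\in G_N}x_j\,\Xi(N\cdot-j).
$$
The kernel is *stable* if, for some $c>0$ and all finitely supported $x$,
$$
\Big\|\sum_jx_j\,\Xi(\cdot-j)\Big\|_{L^2(\mathbb R^d)}\ge c|x|.
$$

Let $\gamma_N$ be a non-degenerate centred Gaussian measure on $\mathbb R^{G_N}$, and define the probability measure
$$
m_N(dx)\propto\exp\Big(-N^{-d}\sum_{j\in G_N}g_N(N^{d/2-1}x_j)\Big)\gamma_N(dx).
$$
Let $Y^N$ be the stationary diffusion with Dirichlet form $\frac12\int|\nabla f|^2dm_N$. When $g_N$ is a $C_b^1$ function plus a step function, this is the system of skew interacting Brownian motions of [GW2]. Let $U$ be the stationary diffusion of $\frac12\mathcal E$. It has continuous paths in $H$ [MR, Chapters IV and V].

**Theorem B.** *Assume (P). Suppose that, for one stable kernel, $\gamma_N\circ\Lambda_N^{-1}$ converges weakly to a centred Gaussian measure $\mu$ with full support. Then, for the height maps $\Lambda_N'$ of every kernel,*
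$$
(\Lambda_N'Y^N_{N^2t})_{t\ge0}\ \Rightarrow\ U\qquad\text{in }C([0,\infty);H).
$$

### 1.3 Previous work and what is new

For log-concave reference measures, stability is due to Ambrosio, Savaré and Zambotti [ASZ]. Bounebache and Zambotti [BZ] treated a potential of bounded variation and dyadic projections of the Brownian bridge, using an integration by parts formula with local times. Grothaus and Wittmann treated projections of a general Gaussian in [GW1].

The best previous results, and the ones reproved here, are [GW2, Theorem 4.10 and Corollary 4.11]. (Numbers refer to the arXiv version.) They are Theorems A and B with three restrictions:

1. The $g_N$ have uniformly bounded variation, and their monotone parts converge.
2. The kernels satisfy $\int\Xi^2>\frac12$.
3. The processes converge in $C([0,\infty);H_0')$, where $H_0\subset H\subset H_0'$ is a Gelfand triple with Hilbert–Schmidt embeddings.

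Section 4 checks that our theorems contain theirs.

I know of no other proof in this generality. A standard approach to related problems bounds the limit between a weakly defined and a strongly defined form, and then identifies the two; see Kolesnikov [Ko] and the account in [To]. Gess, Otto and Sauerbrey [GOS, §7] recently used this approach for non-degenerate variable metrics over the Gaussian free field. Like them, and like [BZ], we use the fact that two-sided bounds on a coefficient leave the Sobolev space unchanged.

The main contribution here is the proof, which also removes restrictions 1–3, with stability in place of restriction 2. The proof of Mosco convergence in [GW2] uses:

* the finite-element convergence criterion of [GW1] and its perturbation theory;
* convergence of the eigenvectors of the covariances, and rotations aligning them;
* disintegration along each eigenvector, with convergence of the conditional densities;
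* continuous minorants and majorants of the monotone parts of $g_N$;
* the form-core theorem of Röckner and Zhang [RZ].

We replace these by a classical coupling (Lemma 1), a one-dimensional estimate (Lemma 2), and one differentiation under an expectation (Lemma 3). For Theorem B, a single scalar increment bound gives both tightness in $H$ and independence of the kernel.

The tools have precedents. The coupling and the approximation by conditional expectations are standard in Gaussian analysis [Bo]. Comparing $L^2$ spaces through a coupling is the idea behind the $TL^p$ spaces of [GTS]. The Lyons–Zheng decomposition is the usual route to tightness, as in [GW2] and, on metric spaces, [Su]. Lemma 4 shortens an argument from [GW2, Theorem 2.8]. No result of [GW1] or [GW2] is used.

## 2. Proof of Theorem A

Let $Q_N$ be the covariance operator of $\mu_N$, so that $H_N$ is the closure of the range of $Q_N^{1/2}$. Choose an orthonormal basis $(e_i)$ of $H$ with $Qe_i=q_ie_i$ and $q_i>0$. Let $(\xi_i)$ be the coordinates on $\Omega=\mathbb R^{\mathbb N}$, equipped with the standard Gaussian product measure. Set
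$$
X_N=\sum_i\xi_i\,Q_N^{1/2}e_i,\qquad X=\sum_i\xi_i\sqrt{q_i}\,e_i .
$$
These series converge in $L^2(\Omega;H)$ and have laws $\mu_N$ and $\mu$. Write $\mathbb E_m$ for conditional expectation given $\xi_1,\dots,\xi_m$, and $\Pi_m$ for the projection onto the span of $e_1,\dots,e_m$.

**Lemma 1.** $\mathbb E|X_N-X|^2=\|Q_N^{1/2}-Q^{1/2}\|_{\rm HS}^2\to0$.

*Proof.* A centred Gaussian vector $W$ satisfies $\mathbb E|W|^4\le3(\mathbb E|W|^2)^2$. The Paley–Zygmund inequality then gives $\mathbb P(|W|^2\ge\frac12\mathbb E|W|^2)\ge\frac1{12}$. So tightness bounds the second moments of the $\mu_N$, and hence their fourth moments.

A Skorokhod representation of $\mu_N\Rightarrow\mu$ therefore converges in $L^2$. It follows that $\operatorname{tr}Q_N\to\operatorname{tr}Q$ and that $Q_N\to Q$ in operator norm. Hence $Q_N^{1/2}\to Q^{1/2}$ in operator norm, and the Hilbert–Schmidt norms converge. In the Hilbert space of Hilbert–Schmidt operators we thus have weak convergence and convergence of norms, which imply strong convergence. ∎

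**Lemma 2.** $\varrho_N(X_N)\to\varrho(X)$ *in probability.*

*Proof.* Regard $X_N$ as an element of $L^2(\Omega\times D)$. It suffices to prove
$$
\int_D\mathbb E\,|g_N(X_N(z))-g(X(z))|\,dz\to0. \tag{1}
$$
Indeed, the exponents are uniformly bounded, so (1) gives $L^1$ convergence of the unnormalised densities, and hence $Z_N\to Z$.

It is enough to find, within every subsequence, a further subsequence satisfying (1). By Lemma 1 we may therefore assume that $X_N(z)\to X(z)$ in $L^2(\Omega)$ for almost every $z$. These variables are centred Gaussian. The variance $\sum_iq_ie_i(z)^2$ of $X(z)$ is positive almost everywhere, because the elements of a basis cannot all vanish on a set of positive measure.

Fix such a $z$. For large $N$, the densities of $X_N(z)$ and $X(z)$ are bounded by a single function $\psi(y)=Ce^{-y^2/C}$. For any $\phi\in C_b(\mathbb R)$, the integrand in (1) is then at most
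$$
\int|g_N-\phi|\,\psi\,dy+\mathbb E|\phi(X_N(z))-\phi(X(z))|+\int|\phi-g|\,\psi\,dy .
$$
This tends to $2\int|g-\phi|\psi\,dy$, which can be made arbitrarily small by the choice of $\phi$. Dominated convergence in $z$ gives (1). ∎

Let $\Gamma$ be the closure of $\{(F(X),\nabla F(X)):F\in\mathcal C\}$ in $L^2(\Omega)\oplus L^2(\Omega;H)$. Since $\varrho$ lies between two positive constants, the definition of $\mathcal E$ gives
$$
(u(X),V)\in\Gamma\quad\Longrightarrow\quad\mathcal E(u)=\mathbb E\big[\varrho(X)|V|^2\big]. \tag{2}
$$
The next lemma is the key step. It does not involve the potentials.

**Lemma 3.** *If $F_N\in\mathcal C$ and $(F_N(X_N),\,p_N\nabla F_N(X_N))$ converges weakly to $(f,V)$ along a subsequence, then $(f,V)\in\Gamma$.*

*Proof.* Put $a_{N,i}=q_i^{-1/2}Q_N^{1/2}e_i$. Then $a_{N,i}\in H_N$, and $a_{N,i}\to e_i$ by Lemma 1. Fix $m$ and define
$$
F_{N,m}(h)=\mathbb E\,F_N\Big(\sum_{i\le m}\langle h,e_i\rangle a_{N,i}+\sum_{i>m}\xi_iQ_N^{1/2}e_i\Big).
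$$
Differentiation under the expectation shows that $F_{N,m}\in\mathcal C$. Since $\langle X,e_i\rangle a_{N,i}=\xi_iQ_N^{1/2}e_i$, we have
$$
F_{N,m}(X)=\mathbb E_mF_N(X_N),\qquad
\nabla F_{N,m}(X)=\sum_{i\le m}\mathbb E_m\big\langle p_N\nabla F_N(X_N),a_{N,i}\big\rangle\,e_i .
$$
This pair lies in $\Gamma$, and along the subsequence it converges weakly to $(\mathbb E_mf,\Pi_m\mathbb E_mV)$. A closed subspace is weakly closed, so this limit lies in $\Gamma$. As $m\to\infty$, it converges in norm to $(f,V)$. ∎

**Proof of Theorem A.** Put $w_N=\varrho_N(X_N)^{1/2}$. We use the following consequence of dominated convergence: if $b_N$ is uniformly bounded and $b_N\to b$ in probability, then strong (or weak) convergence $f_N\to f$ in $L^2$ implies strong (or weak) convergence $b_Nf_N\to bf$. By Lemma 2, this applies to $b_N=w_N$ and to $b_N=1/w_N$.

*Transfer to $\Omega$.* Define isometries
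$$
J_N:L^2(\nu_N)\to L^2(\Omega),\qquad J_Nu=w_N\,u(X_N).
$$
The limiting isometry $J$ is onto, because $X$ determines every $\xi_i$. For $F\in C_b(H)$, Lemmas 1 and 2 give $J_NF\to JF$. Pairing with $J_N1$ shows that $\nu_N\Rightarrow\nu$. The triangle inequality and the density of $\mathcal C$ in $L^2(\nu)$ give
$$
u_N\to u\text{ strongly}\quad\Longleftrightarrow\quad J_Nu_N\to Ju\text{ in }L^2(\Omega). \tag{3}
$$

For $v\in L^2(\nu)$, put $v_N=J_N^*Jv$. Then $J_Nv_N$ is the point nearest to $Jv$ in the range of $J_N$. Comparing it with $J_NF$, for $F\in\mathcal C$ close to $v$, shows that $v_N\to v$ strongly. Hence, if $u_N\to u$ weakly, then
$$
\langle J_Nu_N,Jv\rangle=\int u_Nv_N\,d\nu_N\to\langle Ju,Jv\rangle .
$$
Since $J$ is onto, $J_Nu_N\rightharpoonup Ju$.

*(M1).* We may assume that the lower limit is finite, and pass to a subsequence attaining it. Approximating each $u_N$ within $1/N$ in the form norm, we may also assume $u_N=F_N\in\mathcal C$.

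The vectors $w_N\,p_N\nabla F_N(X_N)\in L^2(\Omega;H)$ have squared norms $\mathcal E_N(F_N)$. Along a further subsequence they therefore have a weak limit, which we write as $wV$. Also $w_NF_N(X_N)\rightharpoonup w\,u(X)$. Dividing by $w_N$ gives
$$
(F_N(X_N),\,p_N\nabla F_N(X_N))\rightharpoonup(u(X),V).
$$
By Lemma 3, (2), and weak lower semicontinuity of the norm,
$$
\mathcal E(u)=\|wV\|^2\le\liminf_N\mathcal E_N(F_N).
$$

*(M2).* For $F\in\mathcal C$ we have $\mathcal E_N(F)\le\int|\nabla F|^2d\nu_N\to\mathcal E(F)$. If $\mathcal E(u)<\infty$, choose $F_k\in\mathcal C$ converging to $u$ in the form norm, and take $u_N=F_{k(N)}$ with $k(N)\to\infty$ slowly enough. If $\mathcal E(u)=\infty$, take $u_N=J_N^*Ju$. ∎

## 3. Proof of Theorem B

Besides textbook probability, we use two general facts, both also used in [GW2].

* **Semigroups** [KS, Theorem 2.4]. Under (M1) and (M2), the associated semigroups satisfy $P_t^Nu_N\to P_tu$ strongly whenever $u_N\to u$ strongly.
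* **Lyons–Zheng decomposition** [FOT, Theorem 5.7.1]. Let $Y$ be the stationary diffusion of a regular conservative form $\frac12\int|\nabla f|^2dm$ on a Euclidean space, with $m$ a probability measure. For continuous $f$ in the form domain,
$$
f(Y_t)-f(Y_0)=\tfrac12(M_t-M_t\circ r_t).
$$
Here $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_t=\int_0^t|\nabla f|^2(Y_s)\,ds$. The time reversal $r_t$ on $[0,t]$ preserves the law of $Y$.

**Lemma 4.** *Let $\Lambda_N$ come from a stable kernel and $\Lambda_N'$ from any kernel. Then $\|N\Lambda_N'\|\le1$. If $y_N$ are random vectors in $\mathbb R^{G_N}$ and $(\Lambda_Ny_N)$ is tight in $H$, then $|\Lambda_Ny_N-\Lambda_N'y_N|\to0$ in probability.*

*Proof.* For any kernel, Jensen's inequality gives
$$
\Big(\sum_jx_j\Xi(Nz-j)\Big)^2\le\sum_jx_j^2\,\Xi(Nz-j).
$$
Integrating proves the norm bound. For $j\in G_N$, the function $\Xi(N\cdot-j)$ vanishes almost everywhere outside $D$. So stability gives $|N\Lambda_Nx|\ge c|x|$.

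For $\phi\in C_c(D)$, let $s_N=(N^{1-d/2}\phi(j/N))_{j\in G_N}$. Both $\Lambda_Ns_N$ and $\Lambda_N's_N$ are bounded by $\|\phi\|_\infty$. At any $z\in\bigcup_ND_N$, and for large $N$, each is an average of values of $\phi$ at points within $\sqrt d/N$ of $z$. So both converge to $\phi$ in $H$. Therefore, uniformly in $x$,
$$
|(\Lambda_N-\Lambda_N')x|\le\tfrac2c|\Lambda_N(x-s_N)|+|(\Lambda_N-\Lambda_N')s_N|\le\tfrac2c|\Lambda_Nx-\phi|+o(1).
$$
A compact set $K\subset H$ is covered by finitely many arbitrarily small balls with centres in $C_c(D)$. So the left side tends to $0$ uniformly on $\{x:\Lambda_Nx\in K\}$. Tightness finishes the proof. ∎

**Step 1: piecewise constant interpolation.** Let $\Lambda_N^0$ be the height map of the stable kernel $\mathbf 1_{[-1,0)^d}$, and put $\mu_N=\gamma_N\circ(\Lambda_N^0)^{-1}$. By Lemma 4, $\mu_N\Rightarrow\mu$, so Theorem A applies.

The map $N\Lambda_N^0$ is an isometry onto $H_N$, and
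$$
\int_Dg_N(\Lambda_N^0x)\,dz=N^{-d}\sum_{j\in G_N}g_N(N^{d/2-1}x_j)+\text{a constant independent of }x.
$$
Thus $\Lambda_N^0$ maps $m_N$ to $\nu_N$, and $N^2\int|\nabla(F\circ\Lambda_N^0)|^2dm_N=\mathcal E_N(F)$ for $F\in\mathcal C$. So $U_t^N=\Lambda_N^0Y^N_{N^2t}$ is the stationary diffusion of $\frac12\mathcal E_N$.

**Step 2: finite-dimensional distributions.** Let $P^N_t$ be the semigroup of $U^N$. For $f_0,\dots,f_n\in C_b(H)$ and $0=t_0<\dots<t_n$, the Markov property gives
$$
\mathbb E\prod_{k=0}^nf_k(U^N_{t_k})=\int f_0\,P^N_{t_1}\big(f_1P^N_{t_2-t_1}(\cdots f_n)\big)\,d\nu_N .
$$
The semigroups preserve strong convergence by Theorem A. Multiplication by $f_k$ preserves it by (3). So these expectations converge to those for $U$.

**Step 3: an increment bound.** An $L$-Lipschitz function $f:H_N\to\mathbb R$ lies in the form domain and has $|\nabla f|\le L$. The Lyons–Zheng decomposition, the Burkholder–Davis–Gundy inequality and stationarity give
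$$
\mathbb E|f(U_t^N)-f(U_s^N)|^4\le CL^4|t-s|^2, \tag{4}
$$
with a universal constant $C$. Fix $T>0$. The bound has the following consequence.

> $(*)$ Let $N_k$ be any sequence of indices, and let $f_k:H_{N_k}\to\mathbb R$ be $2$-Lipschitz. If $f_k(U_0^{N_k})\to0$ in probability, then $\sup_{t\le T}|f_k(U_t^{N_k})|\to0$ in probability.

Indeed, by (4) and Kolmogorov's criterion, the real processes $f_k(U^{N_k})$ are tight in $C[0,T]$. By stationarity, every limit point vanishes at each fixed time, and so is the zero process.

**Step 4: convergence in $H$.** Apply (4) to the coordinates $\langle\cdot,e_i\rangle$. With Step 2 and Kolmogorov's criterion, this gives $\Pi_mU^N\Rightarrow\Pi_mU$ in $C([0,T];H)$ for each $m$.

The functions $h\mapsto|h-\Pi_mh|$ are $1$-Lipschitz and tend to $0$ uniformly on compact sets. In particular, $\Pi_mU\to U$ uniformly on $[0,T]$, almost surely. Since $(\nu_N)$ is tight, $(*)$ applies to these functions for any sequences $m_k\to\infty$ and $N_k$. Hence
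$$
\lim_{m\to\infty}\sup_N\mathbb P\Big(\sup_{t\le T}|U_t^N-\Pi_mU_t^N|>\varepsilon\Big)=0\qquad\text{for all }\varepsilon>0.
$$
We may therefore interchange the limits in $m$ and $N$ [Bi, Theorem 3.2]. This gives $U^N\Rightarrow U$ in $C([0,T];H)$.

**Step 5: an arbitrary kernel.** Define $f_N$ on $H_N$ by $f_N(\Lambda_N^0x)=|\Lambda_N'x-\Lambda_N^0x|$. By Lemma 4, $f_N$ is $2$-Lipschitz and $f_N(U_0^N)\to0$ in probability. By $(*)$,
$$
\sup_{t\le T}|\Lambda_N'Y^N_{N^2t}-U_t^N|\to0\quad\text{in probability}.
$$
Since $T$ is arbitrary, this and Step 4 prove Theorem B. ∎

## 4. Recovering the statements of Grothaus and Wittmann

**Potentials.** Condition 4.2 of [GW2] requires uniformly bounded functions $g_N=g_N^{(1)}-g_N^{(2)}$, with increasing parts, such that for $i=1,2$ and every $\delta>0$,
$$
\varepsilon_N:=\sup_x\inf_{|r|\le\delta}|g^{(i)}(x)-g_N^{(i)}(x+r)|\to0.
$$
Taking $x=y\pm\delta$ and using monotonicity gives
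$$
g^{(i)}(y-\delta)-\varepsilon_N\le g_N^{(i)}(y)\le g^{(i)}(y+\delta)+\varepsilon_N .
$$
So $g_N\to g$ outside a countable set, and (P) holds. The sign convention in the exponent does not affect (P).

**The limiting form.** In [GW2] the limit is introduced as the closed form $\sum_i\int(\partial_{e_i}u)^2d\nu$. Its domain consists of all $u\in L^2(\nu)$ that have, for each $i$, an absolutely continuous version on almost every line in direction $e_i$, and for which the sum is finite. This form extends $\mathcal E$. It is classical that the two are equal, and we recall the reason.

Given such a $u$, put $V=\sum_i\partial_{e_i}u(X)\,e_i$. By Fubini's theorem, $\mathbb E_mu(X)$ is a weakly differentiable function of $\Pi_mX$, with gradient $\Pi_m\mathbb E_mV$. Cutting off and mollifying in $\mathbb R^m$ shows that this pair lies in $\Gamma$. Now let $m\to\infty$ and apply (2).

Thus Theorem A contains [GW2, Theorem 4.10].

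**Kernels.** Our assumptions on the grids are those in force from §3.2 of [GW2] onward. Their Condition 2.1 says that $\Xi$ is a kernel with $a:=\int\Xi^2>\frac12$. The Gram matrix $B$ of the translates of $\Xi$ is symmetric, with nonnegative entries, diagonal entries $a$, and row sums $1$. Using $2|x_jx_k|\le x_j^2+x_k^2$, we get
$$
\sum_{j,k}B_{jk}x_jx_k\ge a|x|^2-(1-a)|x|^2=(2a-1)|x|^2 .
$$
So all their kernels are stable. Since $H$ embeds continuously in $H_0'$, Theorem B contains [GW2, Corollary 4.11].

The wider class of kernels matters for piecewise linear interpolation in the plane. The planar tent function is supported on six triangles, each contributing $\frac1{12}$ to $\int\Xi^2$. Hence $\int\Xi^2=\frac12$, and the strict inequality fails. (The value $\frac34$ in Example 2.2(ii) of the arXiv version of [GW2] is a miscalculation.) This kernel is nevertheless stable. On a triangle of area $\frac12$, the square of an affine function with vertex values $v_1,v_2,v_3$ has integral
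$$
\tfrac1{24}\Big(\sum_iv_i^2+\big(\sum_iv_i\big)^2\Big)\ge\tfrac1{24}\sum_iv_i^2 .
$$
Each lattice point is a vertex of six triangles, so stability holds with $c=\frac12$, and Theorem B applies.
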